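\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,times}

\newcommand{\T}{\mathbb T_L^d}
\newcommand{\R}{\mathbb R}
\newcommand{\tT}{\theta_{\mathrm T}}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{\Large The McKean--Vlasov Transition in Large Volume: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\footnotesize {\bf Abstract:}
Chayes and Panferov showed that the McKean--Vlasov system on a large torus, with an isotropic interaction not of positive type and $d\geq2$, has a discontinuous transition at a point $\tT$ strictly below the threshold $\theta^\sharp$ of linear stability. They also showed that for bounded H--stable interactions $\tT$ has a positive infinite volume limit. We give short, self--contained proofs of both theorems. The transition point is written as the infimum of an entropy--to--energy ratio, and this ratio is controlled by pointwise inequalities for the entropy density. Neither the Euler--Lagrange equation nor any a priori bound on minimizers is used. In the stable case a multiscale argument is replaced by Young's inequality, which gives $\tT\geq 1/\|V^+\|_1$, with optimal constant and without assuming $V$ bounded.}
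\end{quote}

\section{Introduction}

On the torus $\T$ of side $L$, the McKean--Vlasov equation
\[
\rho_t=\Delta\rho+\theta L^d\,\nabla\cdot\big(\rho\,\nabla(V\star\rho)\big)
\]
drives a probability density $\rho$ down the free energy
\begin{equation}\label{FE}
\F_\theta(\rho)=\int_{\T}\rho\log\rho\,dx+\frac12\theta L^d\int_{\T\times\T}V(x-y)\rho(x)\rho(y)\,dxdy .
\end{equation}
At weak coupling the uniform density minimizes $\F_\theta$. We are interested in the coupling $\tT$ at which it ceases to do so: what happens at that point, and where the point goes as $L\to\infty$. The relevant earlier work is the following.

$\bullet$ The functional comes from the mean--field theory of freezing \cite{KM}, \cite{GP}. The idea that three waves with wave vectors summing to zero force a first order transition goes back to Landau \cite{La}; see also \cite{AM}.

$\bullet$ Chayes and Panferov \cite{CP} single out two theorems as principal results. The first (Theorem 2.14 in the arXiv numbering) is the discontinuity of the transition for isotropic $V$. It combines the three--wave trial function with $L^\infty$ bounds on minimizers, continuity properties of the thermodynamic functions, and a comparison of norms drawn from the Euler--Lagrange equation, the last for $V\in L^2$. The second (Theorem 3.2, which builds on Theorem 3.1) is that $\tT$ has a positive limit for bounded stable $V$. Its proof iterates the Euler--Lagrange equation over a hierarchy of blocks, and we know of no other.

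$\bullet$ Carrillo, Gvalani, Pavliotis and Schlichting \cite[Proposition 5.8, Theorem 5.11]{CGPS} extended the first theorem to general nearly resonant triples of modes, within a stationary theory for $H^1$ potentials. Mun and Rosenzweig \cite{MR} use the discontinuity criterion of \cite{CP} for more singular potentials on the circle, and locate continuous transitions there by a sharp entropy inequality.

$\bullet$ For the Gross--Pitaevskii functional with a superstable potential, an analogue of the second theorem was obtained by Lewin and Nam \cite{LN}, by other methods.

\subsection{Assumptions and Notation}

We use the class $\mathscr V$ of \cite{CP}: $V\in L^1(\R^d)$ is even, vanishes for $|x|>a$, and satisfies $V\geq-V_0$ for some $V_0\in[0,\infty)$. Only large tori matter here, so we take $L>2a$ and regard $V$ also as a function on $\T$. We write $V^+=\max(V,0)$ and $V_M=\min(V,M)$ for $M>0$. The coupling $\theta$ is positive.

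The transform $\hat V(k)=\int V(x)e^{-ik\cdot x}dx$ is real and continuous, and vanishes at infinity. We say that $V\in\mathscr V_N$ if $V\in\mathscr V$ is not of positive type, that is, if
\[
m:=-\inf_{k\in\R^d}\hat V(k)>0 .
\]
For large $L$, the point of linear stability $\theta^\sharp$ is the reciprocal of the largest value of $-\hat V$ on the wave vectors $k\in\frac{2\pi}{L}\mathbb Z^d$. Whether or not $k=0$ is counted, $\theta^\sharp\geq1/m$, and this is all we need to know about it.

Put $\rho_0=L^{-d}$, $\mathcal S(\rho)=\int\rho\log\rho$ and $\E(f,g)=\iint V(x-y)f(x)g(y)\,dxdy$. Densities are written as $\rho=\rho_0(1+\eta)$, so that $\eta\geq-1$ and $\int\eta=0$. We call $\eta$ {\it admissible} if $\mathcal S(\rho)$ and $\E(\rho,\rho)$ are finite; all other densities have $\F_\theta=+\infty$. Since $|\eta|\leq(1+\eta)+1$, an admissible $\eta$ satisfies
\begin{equation}\label{abs}
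A(\eta):=\iint|V(x-y)|\,|\eta(x)|\,|\eta(y)|\,dxdy<\infty ,
\end{equation}
which justifies the bilinear expansions below. The entropy cost and the energy gain of $\eta$ are
\[
H(\eta)=\int_{\T}\varphi(\eta)\,dx,\qquad D(\eta)=-\E(\eta,\eta),
\]
where $\varphi(s)=(1+s)\log(1+s)-s$ for $s\geq-1$. We have $\varphi(0)=\varphi'(0)=0$, $\varphi''(s)=1/(1+s)$ and
\begin{equation}\label{series}
\varphi(s)=\sum_{n\geq2}\frac{(-s)^n}{n(n-1)},\qquad |s|\leq1 .
\end{equation}

\subsection{Summary of Results}

The first theorem of \cite{CP} is Theorem \ref{first} below. We keep the three--wave trial function. The supporting theory of minimizers is replaced by the direct method ($\mathsection$2.1) and one truncation inequality, valid for all densities ($\mathsection$2.2). The second theorem is Theorem \ref{stable}. The existence of the limit is shown in $\mathsection$3.1 and its positivity in $\mathsection$3.2, where the whole argument is the inequality $st\leq\varphi(s)+\varphi(-t)$. Section 3 uses nothing from Section 2 except Eq.(\ref{ratio}). Only textbook real analysis is assumed. We do not discuss the dynamical results of \cite{CP}.

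\section{The Phase Transition}

\subsection{The transition point as a minimization problem}

Since $\int\eta=0$, we have $\E(1+\eta,1+\eta)=\E(1,1)-D(\eta)$. The left side is at least $-V_0L^{2d}$, so $D$ is bounded above by a constant $C_L$. Substitution in Eq.(\ref{FE}) gives
\[
G_\theta(\eta):=L^d\big[\F_\theta(\rho)-\F_\theta(\rho_0)\big]=H(\eta)-\tfrac12\theta D(\eta).
\]
Define, with $\inf\emptyset=\infty$,
\begin{equation}\label{ratio}
\tT=\inf\Big\{\frac{2H(\eta)}{D(\eta)}\ \Big|\ \eta\text{ admissible},\ D(\eta)>0\Big\}.
\end{equation}
As $H(\eta)>0$ for $\eta\neq0$, the density $\rho_0$ is the unique minimizer for $\theta<\tT$, is a minimizer at $\theta=\tT$, and is not a minimizer for $\theta>\tT$. Thus $\tT$ is the lower transition point of \cite{CP}.

We record the standard compactness statement (cf.~\cite{MR}).

\begin{lemma}\label{compact}
Let $\eta_n$ be admissible, with $H(\eta_n)$ bounded and $D(\eta_n)\geq0$. Then a subsequence converges weakly in $L^1$ to an admissible $\eta$, and along it $H(\eta)\leq\liminf H(\eta_n)$ and $D(\eta)\geq\limsup D(\eta_n)$.
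\end{lemma}

\begin{proof}
Since $\varphi$ is superlinear, the $u_n=1+\eta_n$ are uniformly integrable. By the Dunford--Pettis theorem a subsequence has a weak limit $u=1+\eta\geq0$ of the same mass. The functional $H$ is convex and, by Fatou's lemma, lower semicontinuous in $L^1$, hence weakly lower semicontinuous. For fixed $M$, $V_M\star u_n\to V_M\star u$ pointwise and boundedly. Egorov's theorem and uniform integrability then give $\int u_n\,V_M\star(u_n-u)\to0$, so
\[
\int u\,V_M\star u=\lim\int u_n\,V_M\star u_n\leq\liminf\E(u_n,u_n).
\]
Let $M\to\infty$ and use monotone convergence.
\end{proof}

In particular $\F_\theta$ always has a minimizer, because $G_\theta(\eta)\leq0$ implies $0\leq H(\eta)\leq\frac12\theta D(\eta)\leq\frac12\theta C_L$.

\subsection{Below the point of linear stability}

The next lemma says that a perturbation of small entropy, however large its values, can do little better than the linear theory predicts.

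\begin{lemma}\label{gap}
Let $V\in\mathscr V_N$ and $0<\delta\leq1$. There is an $h>0$ such that every admissible $\eta$ with $H(\eta)\leq h$ satisfies $D(\eta)\leq2(1+\delta)mH(\eta)$.
\end{lemma}

\begin{proof}
Write $\eta=f+g$ with $f=\min(\eta,\delta)$, so that $|f|\leq1$ and $g\geq0$. We have $\varphi''\geq1/(1+\delta)$ to the left of $\delta$ and $\varphi''\geq0$ to the right. Integrating twice from $0$ gives $f^2+2\delta g\leq2(1+\delta)\varphi(\eta)$ pointwise, whence
\begin{equation}\label{cost}
\|f\|_2^2+2\delta\|g\|_1\leq2(1+\delta)H(\eta).
\end{equation}
Using Parseval's identity for $\E(f,f)$ and $V\geq-V_0$ for $\E(g,g)$,
\begin{equation}\label{gain}
D(\eta)\leq m\|f\|_2^2+\big[\,2\|V\star f\|_\infty+V_0\|g\|_1\big]\,\|g\|_1 .
\end{equation}
Now $\|V\star f\|_\infty\leq\|V-V_M\|_1+\|V_M\|_2\|f\|_2$. Fix $M$ with $\|V-V_M\|_1\leq\delta m/2$. By Eq.(\ref{cost}), the square bracket is then at most $2\delta m$ once $H(\eta)$ is small enough. In that case the right side of Eq.(\ref{gain}) is at most $m$ times the left side of Eq.(\ref{cost}).
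\end{proof}

\subsection{First order transitions}

\noindent{\bf Definition}\hspace{4pt} As in \cite{CP}, the transition is {\it critical} if $\rho_0$ is the only minimizer at $\tT$ and the minimizers at $\theta$ tend to $\rho_0$ in $L^1$ as $\theta\downarrow\tT$. Otherwise it is {\it discontinuous}.

\begin{proposition}\label{coex}
Let $V\in\mathscr V_N$ and suppose that $\tT<1/m$. Then $\tT>0$ and the transition is discontinuous: besides $\rho_0$, the functional $\F_{\tT}$ has a minimizer $\rho_*$ with
\[
\mathcal S(\rho_*)>\mathcal S(\rho_0),\qquad \E(\rho_*,\rho_*)<\E(\rho_0,\rho_0).
\]
Every minimizer $\rho$ at any $\theta>\tT$ has $\mathcal S(\rho)\geq\mathcal S(\rho_*)$ and $\E(\rho,\rho)\leq\E(\rho_*,\rho_*)$. Thus the equilibrium entropy and energy both jump at $\tT$.
\end{proposition}

\begin{proof}
Choose $\delta\in(0,1]$ with $(1+\delta)m\tT<1$, and a minimizing sequence for Eq.(\ref{ratio}) with
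\[
2(1+\delta)mH(\eta_n)<D(\eta_n)\leq C_L .
\]
Then $H(\eta_n)$ is bounded. By Lemma \ref{gap} it exceeds $h$, so $D(\eta_n)>2mh$. The limit $\eta_*$ from Lemma \ref{compact} therefore has $D(\eta_*)\geq2mh$, and it attains the infimum in Eq.(\ref{ratio}). So $\eta_*\neq0$, $\tT>0$ and $G_{\tT}(\eta_*)=0$, and we take $\rho_*=\rho_0(1+\eta_*)$.

If $\eta$ minimizes $G_\theta$ with $\theta>\tT$, then
\[
(1-\theta/\tT)H(\eta)\leq G_\theta(\eta)\leq G_\theta(\eta_*)=(1-\theta/\tT)H(\eta_*).
\]
Hence $H(\eta)\geq H(\eta_*)$, and the middle inequality then gives $D(\eta)\geq D(\eta_*)$.
\end{proof}

By Lemma \ref{compact}, the last bound also prevents any sequence of minimizers from approaching $\rho_0$ as $\theta\downarrow\tT$. So both requirements for a critical transition fail.

\begin{theorem}\label{first}
Let $d\geq2$ and let $V\in\mathscr V_N$ be isotropic. For all sufficiently large $L$,
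\[
0<\tT<1/m\leq\theta^\sharp ,
\]
and the transition is discontinuous, with the phase coexistence and the jumps described in Proposition \ref{coex}.
\end{theorem}

\begin{proof}
It suffices to show that $\tT<1/m$. Let $q=215/216$. Since $\hat V$ is radial and continuous, $-\hat V>qm$ near some sphere of positive radius about the origin. This sphere contains three vectors $p_1,p_2,p_3$ with sum zero. Let $k_1,k_2$ be points of $\frac{2\pi}{L}\mathbb Z^d$ nearest to $p_1,p_2$, and put $k_3=-k_1-k_2$. For large $L$, the vectors $k_1,k_2$ are linearly independent and $-\hat V(k_j)>qm$ for $j=1,2,3$. Take
\[
\eta=\varepsilon w,\qquad w(x)=\sum_{j=1}^3\cos(k_j\cdot x),\qquad\varepsilon=\tfrac1{36}.
\]
Among the six vectors $\pm k_j$ there are $6$ ordered pairs and $12$ ordered triples with sum zero. So $w^2$ and $w^3$ both have mean $3/2$, while $w^4\leq9w^2$. By Eq.(\ref{series}), $2\varphi(s)\leq s^2-\frac13s^3+\frac23s^4$ for $|s|\leq1$. Therefore
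\begin{align*}
2H(\eta)&\leq\tfrac32\varepsilon^2L^d\big(1-\tfrac13\varepsilon+6\varepsilon^2\big)=\tfrac32\varepsilon^2L^d\,q,\\
D(\eta)&=-\tfrac12\varepsilon^2L^d\sum_{j}\hat V(k_j)>\tfrac32\varepsilon^2L^d\,qm,
\end{align*}
and Eq.(\ref{ratio}) gives $\tT<1/m$.
\end{proof}

\noindent{\bf Remark}\hspace{4pt} The trial function is that of \cite{CP}, with explicit constants. Proposition \ref{coex} follows a familiar pattern: an infimum is attained if it lies strictly below what vanishing sequences can reach. The classical example is \cite{BN}, and coexistence in BCS theory has recently been derived from compactness and local coercivity in \cite{LR}. Lemma \ref{gap} makes this pattern available directly for every $V\in\mathscr V_N$, square integrable or not.

\section{The Limit of Large Volume}

We now fix $V$, allow any $d\geq1$, and mark the side of the torus by a superscript where needed.

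\subsection{Convergence of the transition points}

As in \cite{CP}, we tile a large torus with copies of a small one. We fill the leftover space with the uniform density instead of leaving it empty, so that no renormalization is required.

\begin{theorem}\label{limit}
For $V\in\mathscr V_N$,
\[
\lim_{K\to\infty}\tT^{[K]}=\inf_{L>2a}\tT^{[L]}\leq1/m .
\]
\end{theorem}

\begin{proof}
Fix $L>2a$ and an admissible $\eta$ on $\T$ with $D(\eta)>0$. For large $K$ let $n=\lfloor(K-a)/L\rfloor$. On $\mathbb T_K^d=[0,K)^d$, let $\tilde\eta$ be the periodic extension of $\eta$ on the $n^d$ cells making up $[0,nL)^d$, and zero elsewhere. Then $\tilde\eta\geq-1$, $\int\tilde\eta=0$ and $H(\tilde\eta)=n^dH(\eta)$.

Since $K-nL\geq a$, no two cells interact around the torus. Each of the $(n-2)^d$ interior cells contributes exactly $D(\eta)$ to $-\int\tilde\eta\,V\star\tilde\eta$. Each remaining cell contributes at most $A(\eta)$ in absolute value; see Eq.(\ref{abs}). So $\tilde\eta$ is admissible, $D(\tilde\eta)=n^dD(\eta)+O(n^{d-1})$, and
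\[
\limsup_{K\to\infty}\tT^{[K]}\leq\frac{2H(\eta)}{D(\eta)} .
\]
Taking the infimum over $\eta$ and $L$ proves the equality.

Finally, if $k\neq0$ is a wave vector of $\T$ with $\hat V(k)<0$, then $\eta=\varepsilon\cos(k\cdot x)$ with $\varepsilon\to0$ gives $\tT^{[L]}\leq1/|\hat V(k)|$. As $L$ varies, the nonzero wave vectors are dense in $\R^d$, so the infimum is at most $1/m$.
\end{proof}

\subsection{Stable interactions}

\noindent{\bf Definition}\hspace{4pt} We call $V\in\mathscr V$ {\it stable} if, for all sufficiently large $L$, $\E(g,g)\geq0$ for every non--negative $g\in L^1(\T)$. Condition--K of \cite{CP} is stability together with boundedness of $V$.

\begin{theorem}\label{stable}
Let $V\in\mathscr V_N$ be stable. Then the transition points, whether or not the transitions are discontinuous, converge to a finite and strictly positive limit:
\[
\frac1{\|V^+\|_1}\leq\lim_{L\to\infty}\tT^{[L]}\leq\frac1m .
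\]
\end{theorem}

\begin{proof}
For $s\geq0$ and $0\leq t\leq1$,
\begin{equation}\label{young}
st\leq\varphi(s)+(e^t-1-t)\leq\varphi(s)+\varphi(-t).
\end{equation}
The first inequality is Young's: $st-\varphi(s)$ is largest at $s=e^t-1$. The second follows from Eq.(\ref{series}), because $n!\geq n(n-1)$.

Let $L$ be large and let $\eta=\eta^+-\eta^-$ be admissible, so that $0\leq\eta^-\leq1$. By stability $\E(\eta^\pm,\eta^\pm)\geq0$. Hence, by Eq.(\ref{young}),
\begin{align*}
D(\eta)\leq2\E(\eta^+,\eta^-)
&\leq2\iint V^+(x-y)\big[\varphi(\eta^+(x))+\varphi(-\eta^-(y))\big]\,dxdy\\
&=2\|V^+\|_1\,H(\eta).
\end{align*}
Thus $\tT^{[L]}\geq1/\|V^+\|_1$ by Eq.(\ref{ratio}), and Theorem \ref{limit} completes the proof.
\end{proof}

\noindent{\bf Remark}\hspace{4pt} The bound $D(\eta)\leq2\E(\eta^+,\eta^-)$ is also the first step in \cite{CP}. There $\eta^-$ is next replaced by $1$. The resulting estimate is linear in $\eta$, whereas the entropy of a small perturbation is quadratic, and the block hierarchy serves to show that a non--uniform minimizer would have to be concentrated. Eq.(\ref{young}) is quadratic for small arguments, so this difficulty does not arise.

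\vspace{2mm}

\noindent{\bf Remark}\hspace{4pt} The numerator $1$ in the lower bound cannot be increased. Let $V\geq0$ be nonzero, bounded, even and supported within distance $r<|x_0|/2$ of two points $\pm x_0$. Such a $V$ is stable. Evaluating $\hat V$ at $k=\pi x_0/|x_0|^2$ gives $m\geq\|V\|_1\cos(\pi r/|x_0|)$, so the ratio of the two bounds in Theorem \ref{stable} tends to $1$ as $r\to0$.

\end{document}
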